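\documentclass{amsart}
\usepackage{amsmath,amssymb,hyperref}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\p}{{\mathbb P}}
\newcommand{\A}{{\mathcal A}}
\newcommand{\CC}{{\mathcal C}}
\newcommand{\cD}{{\mathcal D}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\cF}{{\mathcal F}}
\newcommand{\cG}{{\mathcal G}}
\newcommand{\cK}{{\mathcal K}}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\cM}{{\mathcal M}}
\newcommand{\cN}{{\mathcal N}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cR}{{\mathcal R}}
\newcommand{\cV}{{\mathcal V}}
\newcommand{\ba}{{\mathbf a}}
\newcommand{\bb}{{\mathbf b}}
\newcommand{\sHom}{{\mathcal H}om}
\newcommand{\sExt}{{\mathcal E}xt}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\syz}{syz}

\newtheorem{defn}{Definition}[section]
\newtheorem{prop}[defn]{Proposition}
\newtheorem{thm}[defn]{Theorem}
\newtheorem{lem}[defn]{Lemma}
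\newtheorem{cor}[defn]{Corollary}
\theoremstyle{definition}
\newtheorem{exm}[defn]{Example}

\begin{document}

\title{Addition-Deletion for curves and hypersurfaces of any degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 14N20; Secondary 14H50, 14J60, 32S25}
\keywords{free divisor, curve arrangement, module of derivations, addition-deletion.}

\begin{abstract}
Let $\CC=\CC'\cup X\subseteq\p^n$ be a reduced complex hypersurface.
We extend Terao's addition-deletion theorem and Abe's division theorem
to this setting, with no hypothesis on the dimension, the degrees or
the singularities. Freeness of the restriction is replaced by the
existence of a matrix factorization of a given shape. For $n=2$ and
$X$ irreducible, we find exactly those changes of exponents for which
the restriction can be replaced by a single integer, as in the
theorems of Schenck and Toh\v aneanu for a line and a conic. All
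changes have this property if and only if $\deg X\le 3$.
\end{abstract}
\maketitle

\section{Introduction}

Let $S=\C[x_0,\ldots,x_n]$ with $n\ge2$, and let $\CC=V(h)\subseteq\p^n$
be a reduced hypersurface. The vector fields tangent to $\CC$ form a
reflexive $S$-module of rank $n+1$, graded by the degree of the
coefficients.

\begin{defn}
$D(\CC)=\{\theta\in\Der_\C(S)\mid\theta(h)\in\langle h\rangle\}$. For
$\ba\in\Z^{n+1}$ put $F_\ba=\bigoplus_iS(-a_i)$. The hypersurface $\CC$
is free with exponents $\ba$ if $D(\CC)\simeq F_\ba$.
\end{defn}

A derivation is tangent to $\CC$ if and only if it is tangent to every
component. If $E$ is the Euler derivation and $J$ the Jacobian ideal of
$h$, then $D(\CC)=SE\oplus\syz(J)$, and we set
$D_0(\CC)=D(\CC)/SE\simeq\syz(J)$. We study how freeness behaves when
a hypersurface is added to or removed from $\CC$. For a line or a conic
in the plane, with quasihomogeneous singularities, it is enough to
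count intersection points. In higher degree more is needed.

\begin{exm}\label{ex:first}
In \S4 we construct two arrangements of $55$ lines, both free with
exponents $\{1,27,27\}$, and for each of them a smooth quartic meeting
it in $104$ points. Both unions have only quasihomogeneous
singularities. One is free with exponents $\{1,29,29\}$, and the other
is not free.
\end{exm}

\subsection{Hyperplane arrangements}
Let $\A$ be a hyperplane arrangement in $\p^n$, let $H\in\A$, and let
$\A'$ and $\A''$ be the deletion of $H$ and the restriction to $H$. Our
model is the following result; see also \cite[Theorem 4.51]{ot}.

\begin{thm}[Terao \cite{t}]\label{thm:terao}
Each of these statements follows from the other two: $\A'$ is free with
exponents $(a,m_1,\ldots,m_n)$; $\A$ is free with exponents
$(a+1,m_1,\ldots,m_n)$; $\A''$ is free with exponents $(m_1,\ldots,m_n)$.
\end{thm}

Abe's division theorem \cite{a} needs only one freeness hypothesis: if
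$\A''$ is free and its characteristic polynomial divides that of $\A$,
then $\A$ is free.

\subsection{Curve arrangements}
Schenck and Toh\v aneanu \cite{st} extended Theorem \ref{thm:terao} to
unions of lines and smooth conics in $\p^2$.

\begin{thm}[{\cite[Theorems 2.5 and 3.4]{st}}]\label{thm:st}
Let $\CC=\CC'\cup X$ be such a union, where the component $X$ meets
$\CC'$ in $k$ points. Assume that all singularities of $\CC'$ and $\CC$
are quasihomogeneous. In each row below, $\CC'$ is free with the stated
exponents if and only if $\CC$ is.
\[
\begin{array}{c|c|c|c}
X&k&\CC'&\CC\\ \hline
\text{line}&m+1&\{1,m,a\}&\{1,m,a+1\}\\
\text{conic}&2m&\{1,m,a\}&\{1,m,a+2\}\\
\text{conic}&2m+1&\{1,m,m\}&\{1,m+1,m+1\}
\end{array}
\]
\end{thm}

The proof rests on an exact sequence of sheaves. Schenck, Terao and
Yoshinaga \cite{sty} extended that sequence to a smooth curve $X$ of any
genus, where it depends on a divisor on $X$. Dimca \cite{d2} removed
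quasihomogeneity from it by adding a correction term to $k$. With this
correction, the effect of adding or deleting a line \cite{d2,mp} or a
smooth conic \cite{m} is known for every free curve. For these two
kinds of $X$, M\u acinic and Vall\`es \cite{mv} weakened the freeness
hypothesis to a factorization of the Chern polynomial. For smooth $X$
of any degree, Pokora \cite[Corollary 6.6]{p} gave a numerical condition
which is necessary for $\CC'$ and $\CC$ both to be free, when the
intersections are quasihomogeneous.

\subsection{Tjurina numbers and Chern classes}
Let $\CC\subseteq\p^n$ have degree $d$, and let $\tau(\CC)$ be the degree
of the codimension two part of the scheme $V(J)$. For $n=2$ this is the
total Tjurina number. Write $\cD$ and $\cD_0$ for the sheaves
associated to $D(\CC)$ and $D_0(\CC)$. The exact sequence
\[
0\longrightarrow D_0(\CC)\longrightarrow S^{n+1}\longrightarrow S(d-1)
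\longrightarrow(S/J)(d-1)\longrightarrow0
\]
gives $c_1(\cD)=-d$ and
\[
c_2(\CC):=c_2(\cD)=d(d-1)-\tau(\CC).
\]
For a hyperplane arrangement, $c_2(\CC)$ is the second Betti number of
the complement in $\C^{n+1}$. If $\CC$ is free with exponents $\ba$,
then $c_2(\CC)=e_2(\ba):=\sum_{i<j}a_ia_j$. When $n=2$, $\cD_0$ is a
rank two vector bundle, and we put
\[
\gamma_\CC(t):=c_2(\cD_0(t))=t^2-(d-1)t+(d-1)^2-\tau(\CC).
\]
A free curve with exponents $\{1,b_1,b_2\}$ has $\gamma_\CC=(t-b_1)(t-b_2)$.

\subsection{Criteria for freeness}
A sheaf \emph{splits} if it is a direct sum of line bundles. Since
$D(\CC)$ is reflexive, it equals $\bigoplus_tH^0(\cD(t))$, so $\CC$ is
free if and only if $\cD$ splits. By Horrocks' criterion \cite{oss}, a
vector bundle $\cE$ on $\p^2$ splits if and only if $H^1(\cE(t))=0$ for
all $t$. We use two more known criteria, and include their short
proofs.

\begin{lem}[Abe--Yoshinaga \cite{ay}]\label{lem:lift}
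A reflexive sheaf $\cM$ on $\p^n$ whose restriction to a general plane
is $\bigoplus\cO(-a_i)$ is itself isomorphic to $\bigoplus\cO(-a_i)$.
\end{lem}
\begin{proof}
Let $n\ge3$. The restriction of $\cM$ to a general hyperplane $H=V(l)$
is reflexive \cite[Corollary 1.1.14]{hl}, so it splits by induction.
Hence $H^1(\cM(t-1))\to H^1(\cM(t))$ is onto for all $t$. These groups
vanish for $t\ll0$ because $\cM$ is reflexive, so they all vanish. The
module $M=\bigoplus_tH^0(\cM(t))$ therefore satisfies
$M/lM\simeq\bigoplus(S/l)(-a_i)$. As $l$ is a nonzerodivisor on $M$, we
get $M\simeq\bigoplus S(-a_i)$.
\end{proof}

\begin{lem}[see \cite{dw,d1}]\label{lem:mdr}
Let $n=2$ and $\gamma_\CC=(t-b_1)(t-b_2)$ with integers $b_1\le b_2$.
Then $\CC$ is free if and only if $H^0(\cD_0(b_1-1))=0$.
\end{lem}
\begin{proof}
Necessity is clear. For the converse put $m=\max\{b_1,b_2-1\}$. Then
$\chi(\cD_0(m))=\chi(\cO(m-b_1))+\chi(\cO(m-b_2))>0$, and by Serre
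duality $h^2(\cD_0(m))=h^0(\cD_0(b_1+b_2-m-3))=0$. So the least $w$ with
$H^0(\cD_0(w))\ne0$ satisfies $b_1\le w\le m$. A nonzero section of
$\cD_0(w)$ has a finite zero scheme, of length $\gamma_\CC(w)\ge0$.
Thus $w=b_1$ and the section has no zeros. So $\cD_0$ is an extension
of two line bundles, and it splits.
\end{proof}

We prove three theorems. Theorem \ref{thm:main} extends the theorems of
Terao and Abe to every reduced hypersurface $\CC'\cup X\subseteq\p^n$;
here $X$ may be singular or reducible, and the restriction map is not
assumed to be onto, even on sheaves. Theorem \ref{thm:curve} treats an
irreducible plane curve $X$ of any degree, with arbitrary
singularities. It gives a necessary and sufficient condition for
addition, and one for deletion, to preserve freeness, together with
ranges in which these conditions are purely numerical. Theorem
\ref{thm:sharp} shows that the ranges are optimal in every degree.

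\section{Addition-Deletion for a hypersurface}

From now on $\CC=\CC'\cup X$, where $\CC'=V(g)$ and $X=V(f)$ have degrees
$d'\ge1$ and $c\ge1$, and $fg$ is squarefree of degree $d=d'+c$. Let
$A=S/\langle f\rangle$. A derivation tangent to $X$ induces a derivation
of $A$, which is zero exactly when all its coefficients are divisible
by $f$. Since $f$ and $g$ are coprime, we obtain an exact sequence
\begin{equation}\label{eq:rho}
0\longrightarrow D(\CC')(-c)\stackrel{\cdot f}{\longrightarrow}D(\CC)
\stackrel{\rho}{\longrightarrow}\Der_\C(A).
\end{equation}
The restriction is defined by one local condition for each component
of $X\cap\CC'$.

\begin{defn}\label{def:res}
$D''$ is the graded module of all $\xi\in\Der_\C(A)$ such that
$\xi\in(\im\rho)_{\mathfrak p}$ for each minimal prime $\mathfrak p$ of
the ideal $gA$.
\end{defn}

\begin{exm}\label{ex:tangent}
Let $Z$ be a component of $X\cap\CC'$. Suppose that near a general point
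of $Z$ the hypersurface $X$ is smooth, and $\CC$ is analytically the
product of a weighted homogeneous plane curve and a smooth germ. Then
the condition at $Z$ says just that $\xi$ is tangent to $Z$ (compare
\cite{sty}). Indeed, a field tangent to $\CC$ is tangent to its
singular locus. Conversely, the fields on $X$ tangent to $Z$ are locally
generated by the restrictions of the weighted Euler field and of the
fields along the smooth factor. In particular $D''=D(\A'')$ when $X$ is
a hyperplane of an arrangement $\A$.
\end{exm}

\begin{exm}
In $\p^3$ take $\CC'=V(x_0x_1)$, with exponents $(1,1,0,0)$, and
$X=V(x_0x_3-x_1x_2)$. Parametrize $X$ by $(s_0t_0:s_0t_1:s_1t_0:s_1t_1)$.
Then $X\cap\CC'$ consists of the three lines $s_0t_0t_1=0$, and Example
\ref{ex:tangent} applies to each. The fields $t_0\partial_{t_0}$,
$t_1\partial_{t_1}$, $\partial_{s_1}$ identify the sheaf of $D''$ with
$\cO_X(-1,-1)^2\oplus\cO_X(0,-1)$. So $D''$ is not a free $A$-module,
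but it has a resolution
\[
0\longrightarrow S(-3)^2\oplus S(-2)^2\longrightarrow S(-1)^4
\longrightarrow D''\longrightarrow0.
\]
By the next theorem, $\CC$ is free with exponents $(1,1,1,1)$.
\end{exm}

\begin{thm}\label{thm:main}
Let $\CC=\CC'\cup X\subseteq\p^n$ be reduced, and let
$\ba,\bb\in\Z^{n+1}$ satisfy $\sum a_i=d'$ and $\sum b_i=d$. Each of the
following statements is a consequence of the other two.
\begin{enumerate}
\item $\CC'$ is free with exponents $\ba$.
\item $\CC$ is free with exponents $\bb$.
\item $D''$ has a graded free resolution, not necessarily minimal, of the form
\[
0\longrightarrow F_\ba(-c)\longrightarrow F_\bb\longrightarrow D''\longrightarrow0.
\]
\end{enumerate}
Moreover, $(3)$ by itself implies
\[
c_2(\CC)-e_2(\bb)=c_2(\CC')-e_2(\ba)\ge0,
\]
and this number is zero if and only if $(1)$ and $(2)$ both hold.
\end{thm}

Since $f$ annihilates $D''$, a resolution as in (3) is a matrix
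factorization of $f$ in the sense of \cite{e}. No relation between its
maps and those of \eqref{eq:rho} is assumed.

We first compare $D''$ with the image of $\rho$. The module
$\Der_\C(A)\subseteq A^{n+1}$ is torsion free, of rank $n$ on each
component of $X$. Every element of it lifts to some $\theta\in D(X)$, and
then $g\theta\in D(\CC)$. So $\rho$ is onto at all primes not containing
$g$. With Definition \ref{def:res}, this shows that
\begin{equation}\label{eq:codim}
D''/\im\rho\ \text{ vanishes at every prime of $A$ of height at most one.}
\end{equation}

\begin{lem}\label{lem:restriction}
If $\CC'$ and $\CC$ are free, then $\im\rho=D''$.
\end{lem}
\begin{proof}
By \eqref{eq:rho}, $R=\im\rho$ has projective dimension one over $S$, so
it is a maximal Cohen--Macaulay $A$-module. Suppose $\mathfrak q$ is
minimal in the support of $D''/R$. By \eqref{eq:codim} it has height at
least two. After localizing at $\mathfrak q$ we have
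$H^1_{\mathfrak q}(R)=0$, and $H^0_{\mathfrak q}(D'')=0$ since $D''$ is
torsion free. So the finite length module $(D''/R)_{\mathfrak q}$ is
zero, a contradiction.
\end{proof}

The rest of the proof takes place on a plane section. The next lemma
will show that there the quotient $D(\CC')/D(\CC)$ can be recovered from
$D''$.

\begin{lem}\label{lem:kernel}
Let $0\to\cK\to\cV\to\cR\to0$ be an exact sequence on a reduced curve,
with $\cV$ locally free of rank $m+1$, and $\cR$ torsion free of rank
$m\ge1$ on each component. Then $\cK\simeq\sHom(\bigwedge^m\cR,\det\cV)$.
\end{lem}
\begin{proof}
The wedge product identifies $\cV$ with $\sHom(\bigwedge^m\cV,\det\cV)$,
and $\bigwedge^m\cR$ is the quotient of $\bigwedge^m\cV$ by
$\cK\wedge\bigwedge^{m-1}\cV$. So $\sHom(\bigwedge^m\cR,\det\cV)$ consists
of the local sections $v$ of $\cV$ with $v\wedge\cK=0$. The curve is
reduced and $\cK$ has rank one, so this holds if and only if $v$ lies in
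$\cK$ at the generic points. As $\cR$ is torsion free, that means
$v\in\cK$.
\end{proof}

The following inequality is the main step. Measuring the failure to
split by $c_2$, through a count of sections, is an idea used for
restrictions to a line by Elencwajg and Forster \cite{ef} and by
Yoshinaga \cite{y}.

\begin{prop}\label{prop:key}
Let $Y=V(f)\subseteq\p^2$ be a reduced curve of degree $c$. Let
$f\cE'\subseteq\cE\subseteq\cE'$ and $f\cF'\subseteq\cF\subseteq\cF'$ be
inclusions of locally free sheaves of rank $m+1\ge2$ on $\p^2$, where
$\cF$ and $\cF'$ split and $c_1(\cE)=c_1(\cF)$. Suppose that $\cE/f\cE'$
and $\cF/f\cF'$ are isomorphic to one sheaf $\cR$, of rank $m$ on each
component of $Y$. Then
\[
\delta:=c_2(\cE)-c_2(\cF)=c_2(\cE')-c_2(\cF')\ge0.
\]
If $\delta=0$, then $\cE\simeq\cF$ and $\cE'\simeq\cF'$.
\end{prop}
\begin{proof}
The sheaf $\cR$ has a locally free resolution of length one on $\p^2$,
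so it is torsion free on $Y$. The kernels of $\cE|_Y\to\cR$ and
$\cF|_Y\to\cR$ are $(\cE'/\cE)(-c)$ and $(\cF'/\cF)(-c)$. Since
$\det\cE\simeq\det\cF$, Lemma \ref{lem:kernel} gives
\[
\cN:=\cE'/\cE\simeq\cF'/\cF.
\]
In particular $c_1(\cE')=c_1(\cF')$. By Riemann--Roch, for every $t$,
\begin{equation}\label{eq:rr}
\delta=\chi(\cF(t))-\chi(\cE(t))=\chi(\cF'(t))-\chi(\cE'(t))
=c_2(\cE')-c_2(\cF').
\end{equation}

The two filtrations
\[
\cE'\supseteq\cE\supseteq f\cE'\supseteq f\cE\supseteq\cdots,
\qquad
\cF'\supseteq\cF\supseteq f\cF'\supseteq f\cF\supseteq\cdots
\]
have the same successive quotients $\cN,\cR,\cN(-c),\cR(-c),\ldots$.
Twist both by $t$. Terms far enough along have no sections, so $h^0$ of
any term is at most the sum of $h^0$ over the quotients from that term
onward. In the second filtration equality holds, because every term has
$H^1=0$. Therefore
\[
h^0(\cE(t))\le h^0(\cF(t)),\qquad h^0(\cE'(t))\le h^0(\cF'(t)).
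\]
Dualizing gives a filtration
$\cE^\vee\supseteq\cE'^\vee\supseteq f\cE^\vee\supseteq\cdots$. Its
quotients are $\sExt^1(\cN,\cO_{\p^2})$, $\sExt^1(\cR,\cO_{\p^2})(-c)$ and
their twists by $-c,-2c,\ldots$. The corresponding filtration of
$\cF^\vee$ has the same quotients. The same argument and Serre duality
give
\[
h^2(\cE(t))\le h^2(\cF(t)),\qquad h^2(\cE'(t))\le h^2(\cF'(t)).
\]
Now \eqref{eq:rr} writes $\delta$ as a sum of three nonnegative terms:
\[
\delta=\big(h^0(\cF(t))-h^0(\cE(t))\big)+h^1(\cE(t))
+\big(h^2(\cF(t))-h^2(\cE(t))\big).
\]
If $\delta=0$, they vanish for all $t$. Then $\cE$ splits by Horrocks'
criterion, and $h^0(\cE(t))=h^0(\cF(t))$ for all $t$ forces
$\cE\simeq\cF$. In the same way $\cE'\simeq\cF'$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By \eqref{eq:rho} and Lemma \ref{lem:restriction}, (1) and (2) imply (3).

Assume (3), and let $\cD,\cD',\cD''$ be the sheaves of $D(\CC)$,
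$D(\CC')$, $D''$. Outside a closed subset of $\p^n$ of codimension at
least three, the reflexive sheaves $\cD$ and $\cD'$ are locally free,
and $\cD/f\cD'=\cD''$ by \eqref{eq:codim}. A general plane $\Pi$ misses
this subset; for $n=2$ take $\Pi=\p^2$. Also $Y=X\cap\Pi$ is a reduced
curve with no component in the singular locus of $X$.

Put $\cE=\cD|_\Pi$, $\cE'=\cD'|_\Pi$ and $\cR=\cD''|_\Pi$. The maps
$\cE'(-c)\to\cE\to\cE'$ are isomorphisms off $Y$, hence injective. We
have $\cE/f\cE'=\cR$, and this sheaf has rank $n$ on each component of
$Y$. Restricting (3) to $\Pi$ gives an exact sequence
\[
\cF'(-c)\longrightarrow\cF\longrightarrow\cR\longrightarrow0,\qquad
\cF'=\bigoplus\cO_\Pi(-a_i),\quad\cF=\bigoplus\cO_\Pi(-b_i).
\]
The first map is again an isomorphism off $Y$, hence injective, and its
image contains $f\cF$. Identifying this image with $f\cF'$, we get
$f\cF'\subseteq\cF\subseteq\cF'$ and $\cF/f\cF'=\cR$. Finally
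$c_1(\cE)=-d=c_1(\cF)$.

Proposition \ref{prop:key} now gives
$c_2(\CC)-e_2(\bb)=c_2(\CC')-e_2(\ba)\ge0$. If this number is zero, then
$\cE\simeq\cF$ and $\cE'\simeq\cF'$, and Lemma \ref{lem:lift} yields (1)
and (2). Conversely, either one of (1) and (2) makes the number zero.
\end{proof}

\begin{cor}\label{cor:division}
Suppose $D''\simeq\bigoplus_{i=1}^nA(-m_i)$, and put $a=d'-\sum m_i$.
Then $\CC'$ is free with exponents $(a,m_1,\ldots,m_n)$ if and only if
$\CC$ is free with exponents $(a+c,m_1,\ldots,m_n)$, if and only if
$c_2(\CC)=e_2(a+c,m_1,\ldots,m_n)$.
\end{cor}
\begin{proof}
Adding the identity map of $S(-a-c)$ to the minimal resolution of $D''$
gives a resolution as in Theorem \ref{thm:main}(3).
\end{proof}

When $X$ is a hyperplane of an arrangement, the first equivalence is
Terao's, and the second gives Abe's division theorem.

\section{Addition-Deletion for an irreducible curve}

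In this section $n=2$ and $X$ is irreducible. Define
\[
k=2cd'+\tau(\CC')-\tau(\CC).
\]
Let $\mu$ be the total Milnor number and $\epsilon=\mu-\tau$. By
\cite[Theorem 6.5.1]{w} and B\'ezout's theorem,
$\mu(\CC)=\mu(\CC')+\mu(X)+2cd'-|X\cap\CC'|$. Hence
\[
k=|X\cap\CC'|-\mu(X)+\epsilon(\CC)-\epsilon(\CC').
\]
For smooth $X$ this is the corrected count of \cite{d2}. If in addition
all singularities are quasihomogeneous, then $k=|X\cap\CC'|$.

\begin{exm}
Let $\CC'=V(z)$, with exponents $\{1,0,0\}$, and let $X=V(y^2z-x^3)$. The
singularities of $\CC$ have types $A_2$ and $A_5$, so $k=6-7=-1$. By
Corollary \ref{cor:cubic} below, $\CC$ is free with exponents
$\{1,1,2\}$.
\end{exm}

Let $\cD_0$ and $\cD_0'$ be the sheaves of $D_0(\CC)$ and $D_0(\CC')$. By
the Euler sequence,
$f\cD_0'\subseteq\cD_0\subseteq\cD_0'\subseteq T_{\p^2}(-1)$. As in
\eqref{eq:rho}, the sheaf
\[
\cL=\cD_0/f\cD_0'
\]
embeds in $T_{\p^2}(-1)|_X$. It is torsion free of rank one on $X$. We
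write $\cL^\vee=\sHom(\cL,\cO_X)$.

Given integers $a_1\le a_2$ and $b_1\le b_2$ with $a_1+a_2=d'-1$ and
$b_1+b_2=d-1$, we record the change of exponents by
\begin{equation}\label{eq:pqr}
p=b_1-a_2,\qquad q=b_1-a_1,\qquad r=b_2-a_2.
\end{equation}
Thus $q+r=c$ and $p\le\min\{q,r\}$.

\begin{defn}
The quadruple $(a_1,a_2;b_1,b_2)$ is admissible if
\[
k=b_1b_2-a_1a_2-c(c-2),
\]
and either $p\ge0$ or $qr=0$.
\end{defn}

\begin{thm}\label{thm:curve}
Let $\CC=\CC'\cup X$ be a reduced plane curve, with $X$ irreducible of
degree $c$. If $\CC'$ and $\CC$ are free with exponents $\{1,a_1,a_2\}$
and $\{1,b_1,b_2\}$, then $(a_1,a_2;b_1,b_2)$ is admissible. Conversely,
let $(a_1,a_2;b_1,b_2)$ be admissible.
\begin{enumerate}
\item Suppose $\CC'$ is free with exponents $\{1,a_1,a_2\}$. Then $\CC$
is free if and only if $H^0(\cL(b_1-1))=0$, and in that case its
exponents are $\{1,b_1,b_2\}$. The vanishing always holds if $pq<c$.
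\item Suppose $\CC$ is free with exponents $\{1,b_1,b_2\}$. Then $\CC'$
is free if and only if $H^0(\cL(a_2+1)^\vee)=0$, and in that case its
exponents are $\{1,a_1,a_2\}$. The vanishing always holds if $pr<c$.
\end{enumerate}
In both parts the vanishing still implies freeness if the opening
hypothesis is weakened to $\gamma_\CC=(t-b_1)(t-b_2)$, or equivalently
to $\gamma_{\CC'}=(t-a_1)(t-a_2)$.
\end{thm}

For smooth $X$ these conditions are concrete. In that case
$\cL(1)\subseteq T_X=\cO_X(3-c)$, so $\cL=\cO_X(2-c)(-\CC'')$ for an
effective divisor $\CC''$. Its support is $X\cap\CC'$, and its degree is
$k$ by Lemma \ref{lem:deg}. The vanishing in (1) says that every curve
of degree $b_1+1-c$ containing $\CC''$ contains $X$. The vanishing in
(2) says that the linear system $|\CC''-(a_2+3-c)H|$ is empty, where $H$
is a line section of $X$.

For a torsion free sheaf $\cM$ of rank one on $X$, put
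$\deg\cM=\chi(\cM)-\chi(\cO_X)$. Since $X$ is integral, a nonzero map
between two such sheaves is injective with cokernel of finite length.
Hence
\begin{equation}\label{eq:neg}
H^0(\cM)=0\ \text{ if }\deg\cM<0,\qquad
H^0(\cM^\vee)=0\ \text{ if }\deg\cM>0.
\end{equation}

\begin{lem}\label{lem:deg}
We have $\deg\cL(t)=\gamma_{\CC'}(t)-\gamma_\CC(t)=c(t+2-c)-k$, and there
are exact sequences
\begin{gather}
0\longrightarrow\cL^\vee(1-d)\longrightarrow\cD_0|_X\longrightarrow\cL
\longrightarrow0,\label{eq:s1}\\
0\longrightarrow\cL\longrightarrow\cD_0'|_X\longrightarrow\cL^\vee(1-d')
\longrightarrow0.\label{eq:s2}
\end{gather}
\end{lem}
\begin{proof}
A rank two bundle on $\p^2$ has $\chi=2+c_1(c_1+3)/2-c_2$. This gives
\[
\chi(\cL(t))=\chi(\cD_0(t))-\chi(\cD_0'(t-c))
=\tfrac12c(3-c)+\gamma_{\CC'}(t)-\gamma_\CC(t),
\]
and $\chi(\cO_X)=c(3-c)/2$. The second expression for the degree follows
from the definitions of $\gamma$ and $k$. The kernel of
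$\cD_0|_X\to\cL$ is $(\cD_0'/\cD_0)(-c)$, and by Lemma \ref{lem:kernel}
it is isomorphic to $\cL^\vee(1-d)$. This proves \eqref{eq:s1}. It also
gives $\cD_0'/\cD_0\simeq\cL^\vee(1-d')$, which proves \eqref{eq:s2}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:curve}]
Suppose both curves are free. Lemma \ref{lem:deg} at $t=0$ gives the
value of $k$. The inclusion $\cD_0\subseteq\cD_0'$ is a $2\times2$ matrix
of forms of degrees $b_j-a_i$. Its determinant is a nonzero form of
degree $c$ vanishing on $X$, so it equals $f$ up to a scalar. If $p<0$,
the matrix is triangular, with diagonal entries of degrees $q$ and $r$.
Since $f$ is irreducible, $qr=0$.

Now let $(a_1,a_2;b_1,b_2)$ be admissible; then $q$, $r$ and $c-p$ are
nonnegative. By Lemma \ref{lem:deg}, the equalities
$\gamma_{\CC'}=(t-a_1)(t-a_2)$ and $\gamma_\CC=(t-b_1)(t-b_2)$ are
equivalent. They hold under the hypothesis of (1) or of (2), and they
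determine the exponents of whichever curve is free. Assuming only these
equalities, Lemma \ref{lem:deg} gives
\begin{align*}
\deg\cL(b_1-1)&=pq-c,&\deg\cL(b_2+1)&=c+(c-p)r>0,\\
\deg\cL(a_2+1)&=c-pr,&\deg\cL(a_1-1)&=-c-(c-p)q<0.
\end{align*}
By \eqref{eq:neg}, the left column proves the assertions about $pq<c$
and $pr<c$.

Suppose $H^0(\cL(b_1-1))=0$. After twisting \eqref{eq:s1} by $b_1-1$,
the first term is $\cL(b_2+1)^\vee$, which has no sections by
\eqref{eq:neg}. So $\cD_0(t)|_X$ has no sections for $t=b_1-1$, and
hence none for $t\le b_1-1$. A nonzero element of least degree in
$D_0(\CC)$ is not $f$ times another element, so it gives a nonzero
section on $X$. Therefore $H^0(\cD_0(b_1-1))=0$, and $\CC$ is free by
Lemma \ref{lem:mdr}.

Suppose $H^0(\cL(a_2+1)^\vee)=0$. After twisting \eqref{eq:s2} by
$a_1-1$, the outer terms are $\cL(a_1-1)$ and $\cL(a_2+1)^\vee$, and
neither has sections. As before $H^0(\cD_0'(a_1-1))=0$, so $\CC'$ is
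free.

Finally, if both curves are free, then all twists of $\cD_0$ and
$\cD_0'$ have $H^1=0$. So $H^0(\cL(b_1-1))$ is a quotient of
$H^0(\cD_0(b_1-1))=0$, and $H^0(\cL(a_2+1)^\vee)$ is a quotient of
$H^0(\cD_0'(a_1-1))=0$.
\end{proof}

In particular, the first two rows of Theorem \ref{thm:st} extend to
every degree.

\begin{cor}\label{cor:common}
Let $X$ be irreducible and $k=c(m+2-c)$. Then $\CC'$ is free with
exponents $\{1,m,a\}$ if and only if $\CC$ is free with exponents
$\{1,m,a+c\}$. More generally, if $X$ is irreducible and $\gamma_{\CC'}$
and $\gamma_\CC$ have a common root, then both curves are free.
\end{cor}
\begin{proof}
By Lemma \ref{lem:deg}, either freeness hypothesis makes $m$ a common
root, so it suffices to prove the last statement. A common root is
rational by the same lemma. So all roots $a_1\le a_2$ of $\gamma_{\CC'}$
and $b_1\le b_2$ of $\gamma_\CC$ are integers, and $pqr=0$. The quadruple
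is admissible with $p\le0$, so $pq$ and $pr$ are at most zero. Apply
the last sentence of Theorem \ref{thm:curve}.
\end{proof}

\begin{cor}\label{cor:cubic}
Let $X$ be irreducible of degree at most three, and suppose one of
$\CC'$, $\CC$ is free. Then the other is free if and only if the
exponents of the first extend to an admissible quadruple. For a cubic
the possibilities are
\[
\begin{array}{c|c|c}
k&\CC'&\CC\\ \hline
3m-3&\{1,m,a\}&\{1,m,a+3\}\\
3m-1&\{1,m,m\}&\{1,m+1,m+2\}\\
3m+1&\{1,m,m+1\}&\{1,m+2,m+2\}.
\end{array}
\]
\end{cor}
\begin{proof}
Since $2p\le q+r\le3$, we have $p\le1$. For an admissible quadruple this
gives $pq<c$ and $pr<c$. The rows correspond to $pqr=0$, to
$(p,q,r)=(1,1,2)$, and to $(p,q,r)=(1,2,1)$.
\end{proof}

\section{Addition-Deletion is not numerical beyond these bounds}

By Corollary \ref{cor:common}, only the changes with $p\ge1$ remain to be
considered. Every one of them occurs, and every one that violates a
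bound in Theorem \ref{thm:curve} has a counterexample, even with $X$
smooth and all singularities quasihomogeneous. Say that a plane curve
$\CC=\CC'\cup X$ \emph{has type} $(a_1,a_2;b_1,b_2)$ if $X$ is smooth, all
singularities of $\CC'$ and $\CC$ are quasihomogeneous, and
\[
\gamma_{\CC'}=(t-a_1)(t-a_2),\qquad\gamma_\CC=(t-b_1)(t-b_2).
\]
The type determines the degrees, the total Tjurina numbers, and
$k=|X\cap\CC'|$.

\begin{thm}\label{thm:sharp}
Let $1\le p\le\min\{q,r\}$ and $c=q+r$. There are infinitely many
quadruples $(a_1,a_2;b_1,b_2)$ satisfying \eqref{eq:pqr} for which all
of the following hold.
\begin{enumerate}
\item There is a curve of this type with $\CC'$ and $\CC$ both free.
\item If $pq\ge c$, there is one with $\CC'$ free and $\CC$ not free.
\item If $pr\ge c$, there is one with $\CC$ free and $\CC'$ not free.
\end{enumerate}
In $(1)$ and $(2)$, $\CC'$ can be taken to be a line arrangement.
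\end{thm}

Taking $(p,q,r)=(2,c-2,2)$ shows that Corollary \ref{cor:cubic} fails,
for addition and for deletion, in every degree $c\ge4$.

All the examples come from one construction. We use coordinates
$x,y,z$, and the same letter for a polynomial in $x,y$ and its
homogenization. Let $F(x)$ and $G(y)$ have the same degree $e\ge2$, and
let $T\subseteq\C$ be a finite set containing the critical values of
both. Then
\[
P(x)=\frac{\prod_{\lambda\in T}(F(x)-\lambda)}{F'(x)},\qquad
Q(y)=\frac{\prod_{\lambda\in T}(G(y)-\lambda)}{G'(y)}
\]
are squarefree polynomials of degree $\nu=e(|T|-1)+1$, with zero sets
$F^{-1}(T)$ and $G^{-1}(T)$. Choose $U(x)$ and $V(y)$ of degrees
$u,v\ge1$ such that $PU$ and $QV$ are squarefree. Let $\cG$ be the line
arrangement $zPUQV=0$, and let $W$ be the curve $F(x)=G(y)$. The curve
$W$ meets $z=0$ in $e$ distinct points, different from $(1:0:0)$ and
$(0:1:0)$. So $W$ is reduced and contains no line of $\cG$.

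\begin{lem}\label{lem:grid}
The arrangement $\cG$ is free with exponents $\{1,\nu+u,\nu+v\}$. Let
$Y$ be a union of components of $W$, and let $Z$ be the set of points
$U=V=0$ not lying on $Y$. Then $\cG\cup Y$ has only quasihomogeneous
singularities, and
\[
\gamma_{\cG\cup Y}(t)=(t-\nu-u-v)(t-\nu-\deg Y)+|Z|.
\]
The module $D_0(\cG\cup Y)$ is nonzero in degrees $\nu+u+v$ and
$\nu+u+\deg Y$, and it is free if $Z=\emptyset$.
\end{lem}
\begin{proof}
For a curve containing $z=0$, the module $D_0$ is isomorphic to the
module of tangent derivations with $\theta(z)=0$. For $\cG$ this module
has the basis $\theta_1=PU\partial_x$, $\theta_2=QV\partial_y$. In the
chart $z=1$, the polynomial
\[
(P\partial_x+Q\partial_y)(F-G)
=\prod_{\lambda\in T}(F-\lambda)-\prod_{\lambda\in T}(G-\lambda)
\]
is divisible by $F-G$. So
$\eta=V\theta_1+U\theta_2=UV(P\partial_x+Q\partial_y)$ is tangent to $W$,
and it spans the tangent line at a general point of each component.

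Let $h$ be the equation of $Y$. A field $\alpha\theta_1+\beta\theta_2$ is
tangent to $Y$ if and only if it is proportional to $\eta$ along $Y$,
that is, if and only if $h$ divides $\alpha U-\beta V$. The map sending
such a field to $(\alpha U-\beta V)/h$ has kernel $S\eta$ and image
$\langle U,V\rangle:h$. Since $\langle U,V\rangle$ is the ideal of $uv$
distinct points, this image is the ideal $I_Z$. We obtain
\[
0\longrightarrow S(-\nu-u-v)\longrightarrow D_0(\cG\cup Y)
\longrightarrow I_Z(-\nu-\deg Y)\longrightarrow0.
\]
This gives the formula for $\gamma$, and freeness when $Z=\emptyset$. The
fields $\eta$ and $h\theta_1$ have the two stated degrees.

At an affine point $(x_0,y_0)$ of $W$ there are local coordinates
$\xi(x)$, $\zeta(y)$ with $F(x)-F(x_0)=\xi^i$ and $G(y)-G(y_0)=\zeta^j$.
There $\cG\cup Y$ is a union of branches of $\xi\zeta(\xi^i-\zeta^j)=0$,
so it is weighted homogeneous. Every other singular point is a node or
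lies only on lines of $\cG$.
\end{proof}

The counterexamples use a particular curve. Let $F_0(x)=x^{c+1}-(c+1)x$,
and let $X_0$ be the curve of degree $c$ given by
\[
\frac{F_0(x)-F_0(y)}{x-y}=0.
\]
The critical points of $F_0$ are the $c$-th roots of unity $\omega$. They
are nondegenerate, and their critical values $-c\omega$ are distinct. So
the only singular points of $F_0(x)=F_0(y)$ are nodes at the points
$(\omega,\omega)$, where one branch is the diagonal. Hence $X_0$ is
smooth. Fix three distinct regular values
$\lambda_1,\lambda_2,\lambda_3$ of $F_0$, and put
$\Omega_i=F_0^{-1}(\lambda_i)$ and
$\Omega=\Omega_1\cup\Omega_2\cup\Omega_3$. For $x\in\Omega_i$, the point
$(x,y)$ lies on $X_0$ if and only if $y\in\Omega_i\setminus\{x\}$.

\begin{lem}\label{lem:count}
Let $i,j\ge1$ with $i+j\le c+1$, and let $0\le s\le ij$. There are
subsets $\Sigma_1,\Sigma_2\subseteq\Omega$ of sizes $i$ and $j$ such that
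exactly $s$ points of $\Sigma_1\times\Sigma_2$ lie on $X_0$.
\end{lem}
\begin{proof}
Choose $0\le i'\le i$ and $0\le j'\le j$ with $i'j'\ge s$ and $i'+j'$
minimal. By minimality $i'j'-s\le\min\{i',j'\}$. Each of
$\Omega_1,\Omega_2,\Omega_3$ has $c+1$ elements, so $\Omega_1$ has subsets
of sizes $i'$ and $j'$ with exactly $i'j'-s$ elements in common. Add
$i-i'$ elements of $\Omega_2$ to the first, and $j-j'$ elements of
$\Omega_3$ to the second.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sharp}]
By \eqref{eq:pqr}, the quadruple is determined by $a_1$. In each case
below the degrees of the curves are $a_1+a_2+1$ and $b_1+b_2+1$, so a
polynomial $\gamma$ can be identified by its value at one point.

\smallskip
\noindent CASE 1: both curves free.
Take $F=x^c$ and $G=1-y^c$, so that $X=W$ is the Fermat curve. Let
$T\supseteq\{0,1\}$ and $\lambda\notin T$. Let $U$ have $p$ roots, all in
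$F^{-1}(\lambda)$, and let $V$ have $q$ roots, all in $G^{-1}(\lambda)$.
All points $U=V=0$ lie on $X$. By Lemma \ref{lem:grid}, $\CC'=\cG$ and
$\CC=\cG\cup X$ are free, of type
\[
(\nu+p,\ \nu+q;\ \nu+p+q,\ \nu+c).
\]
This satisfies \eqref{eq:pqr}. As $T$ varies, $a_1=c(|T|-1)+p+1$ takes
every large value congruent to $p+1$ modulo $c$.

\smallskip
\noindent CASE 2: $pq\ge c$.
Here $p\ge2$, and $(p-1)(q-1)-(pq-c)=r-p+1>0$. Take $F=G=F_0$, $X=X_0$,
and $T$ disjoint from $\{\lambda_1,\lambda_2,\lambda_3\}$. Apply Lemma
\ref{lem:count} with $(i,j,s)=(p-1,q-1,pq-c)$, and let $\Sigma_1$ and
$\Sigma_2$ be the zero sets of $U$ and $V$. Put $\CC'=\cG$,
$\CC=\cG\cup X$ and
\[
(a_1,a_2;b_1,b_2)=(\nu+p-1,\ \nu+q-1;\ \nu+p+q-1,\ \nu+c-1).
\]
Then $\CC'$ is free with exponents $\{1,a_1,a_2\}$. In Lemma
\ref{lem:grid} with $Y=X$ we have $|Z|=r-p+1$ and $\nu+u+v=b_1-1$. So
\[
\gamma_\CC(b_1)=(p+q-1-c)+(r-p+1)=0,
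\]
and $\gamma_\CC=(t-b_1)(t-b_2)$. But $D_0(\CC)$ is nonzero in degree
$b_1-1$, so $\CC$ is not free. In this case $a_1=(c+1)(|T|-1)+p$ takes
every large value congruent to $p$ modulo $c+1$.

\smallskip
\noindent CASE 3: $pr\ge c$.
Again $p\ge2$, and $(p-1)(r-1)-(pr-c)=q-p+1>0$. Take
\[
F=G=(F_0-\lambda_1)(F_0-\lambda_2)(F_0-\lambda_3),\qquad e=3(c+1).
\]
The roots of $F$ are simple and form the set $\Omega$, so we may take
$0\notin T$. The curve $X=X_0$ is a component of $W$; let $Y$ be the union
of the others. Apply Lemma \ref{lem:count} with
$(i,j,s)=(p-1,r-1,pr-c)$. Let $U$ have zero set $\Sigma_1$, and let $V$
have zero set $\Omega\setminus\Sigma_2$. Thus $u=p-1$ and $v=e-r+1$. Put
$\CC'=\cG\cup Y$, $\CC=\cG\cup W$ and
\[
(a_1,a_2;b_1,b_2)=(\nu+e+p-c,\ \nu+e-r;\ \nu+e+p-r,\ \nu+e).
\]
All points $U=V=0$ lie on $W$, so by Lemma \ref{lem:grid} the curve
$\CC$ is free with exponents $\{1,b_1,b_2\}$. They are smooth points of
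$W$, so those not on $Y$ are exactly those on $X$. Their number is
$c(p-1)-(pr-c)=pq$. Since $\nu+u+v=b_1$, Lemma \ref{lem:grid} gives
\[
\gamma_{\CC'}(b_1)=pq=(b_1-a_1)(b_1-a_2),
\]
so $\gamma_{\CC'}=(t-a_1)(t-a_2)$. But $D_0(\CC')$ is nonzero in degree
$\nu+u+e-c=a_1-1$, so $\CC'$ is not free. In this case
$a_1=3(c+1)|T|+p+1-c$, where $|T|$ is any large integer.

\smallskip
Finally, let $a_1=3(c+1)N+p+1-c$, with $N$ a large multiple of $c$. This
number is congruent to $p+1$ modulo $c$ and to $p$ modulo $c+1$. So it
occurs in every case that applies to $(p,q,r)$.
\end{proof}

Example \ref{ex:first} is the case $p=q=r=2$, with $|T|=7$ in Case 1 and
$|T|=6$ in Case 2.

\bigskip
\noindent{\bf Concluding Remarks}:
\begin{enumerate}
\item Theorem \ref{thm:curve} needs $X$ to be irreducible. Let $\CC'$
consist of four lines through a point and one general line, with
exponents $\{1,1,3\}$. Let $X$ consist of a fifth line through the point
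and a second general line. Then $\gamma_\CC=(t-3)^2$ shares a root with
$\gamma_{\CC'}$. Yet $\CC$ is not free: the product of the two general
linear forms with the constant field defined by the point is a nonzero
element of $D_0(\CC)$ of degree two.

\item Theorem \ref{thm:sharp} shows that the bounds are optimal as
conditions on $(p,q,r)$. It does not give a counterexample for each
value of $a_1$. For instance, if $X$ is smooth and $b_1<c$, the vanishing
in Theorem \ref{thm:curve}(1) is automatic.

\item When $\CC'$ and $\CC$ are both free, the inclusion
$D_0(\CC)\subseteq D_0(\CC')$ expresses $f$ as an $n\times n$ determinant.
For $n=2$, Theorem \ref{thm:sharp}(1) realizes every degree matrix with
positive entries. Which degree matrices occur for irreducible $X$ when
$n\ge3$?
\end{enumerate}

\end{document}
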